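\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}{Example}
\newtheorem{que}{Question}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\IT}{{\mathbb T}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\In}{in}
\title{$B(H)$ is not approximable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that the identity of the unit ball of $B(\ell_2)$ is not a pointwise limit of
equi-uniformly continuous maps with relatively compact range. The same holds for every
von Neumann algebra which is not subhomogeneous, and for the group C$^*$-algebras of
$\IZ^2\rtimes\SL_2(\IZ)$ and $\SL_3(\IZ)$. Hence the free spaces over nets in these
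algebras fail the bounded approximation property.
\end{abstract}
\maketitle

\section{Introduction.}
Let $X$ be a Banach space with closed unit ball $B_X$. It has the approximation property
(AP) when finite rank operators approximate $\id_X$ uniformly on each compact set, and the
bounded approximation property (BAP) when this can be done with a fixed bound on their norms.
Kalton \cite{kalton2} introduced a non-linear and much weaker form of BAP. Call
\emph{modulus} a non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$ which tends
to $0$ at $0$. The space $X$ is \emph{approximable} if there is a modulus $\omega$ such that,
for every finite set $F\subset B_X$ and every $\epsilon>0$, some map $\psi\colon B_X\to X$
with relatively compact range satisfies
\[
\|\psi(u)-\psi(v)\|\le\omega(\|u-v\|)\quad(u,v\in B_X),
\qquad \|\psi(u)-u\|\le\epsilon\quad(u\in F).
\]
Kalton's maps are defined on all of $X$. They can be restricted to the ball, so our negative
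results apply to his definition as well.

This notion is tied to the free space $\fF(M)$ of a pointed metric space $M$. This real
Banach space is generated by an isometric copy $\delta(M)$ of $M$, in such a way that
Lipschitz maps from $M$ to a Banach space which vanish at the base point extend to
operators. Godefroy and Kalton \cite{gk} proved that $\fF(X)$ has BAP exactly when $X$ has
it, and Godefroy and Ozawa \cite{go} found compact convex sets whose free spaces fail AP.
Both arguments differentiate Lipschitz maps in order to transfer a linear obstruction. No
such transfer is possible for uniformly continuous maps. Indeed $X$ and $X^*$ are
approximable as soon as $X^*$ is separable (\cite{kalton2}, Theorem~4.6), and this covers
all separable reflexive spaces failing AP.

Kalton asked whether every separable Banach space is approximable (\cite{kalton2},
Problem~1). This amounts to asking whether $\fF(M)$ has BAP for every countable uniformly
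discrete space $M$ (see Question~1 in \cite{go}). A negative answer was recently given in
\cite{oai}. The counterexample is the free space over a metric space built for the purpose
from randomly coloured graphs. We are not aware of any earlier counterexample among the
classical spaces of analysis.

We show that the algebra $B(H)$ of bounded operators on an infinite-dimensional Hilbert
space is not approximable. Szankowski \cite{sz} proved that $B(H)$ fails AP. We do not
recover that statement, but we strengthen its bounded part: the obstruction persists for
non-linear maps with any common modulus of continuity. In particular $B(H)$ is not uniformly
homeomorphic, or even coarsely equivalent, to a Banach space with BAP. It follows that the
approximable von Neumann algebras are exactly the subhomogeneous ones. The proof also
applies to the Banach lattice of regular operators on $\ell_2$.

The same method gives natural separable examples, namely the full and reduced
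C$^*$-algebras of any countable group containing $\IZ^2\rtimes\SL_2(\IZ)$. The earlier
results on these algebras concern linear maps. The algebra $C^*_r(\IZ^2\rtimes\SL_2(\IZ))$
fails the completely bounded approximation property \cite{haagerup}, although it has the
operator approximation property and hence AP \cite{hk}. The recent preprint \cite{sl3} shows
that $C^*_r(\SL_3(\IZ))$ fails AP.

Our proofs use none of these counterexamples, but they borrow several ideas. From \cite{oai}
we take the idea of matching two graphs of large degree along paths, and of orienting the
matched edges so that few of them leave each vertex. The behaviour of the operators attached
to orientations of a tree goes back to the work of Pytlik and Szwarc \cite{ps} and of
Bo\.zejko and Fendler \cite{bf} on uniformly bounded representations. The extraction of two
disjoint subsequences with the same limit, in the proof for $B(H)$, is modelled on Junge and
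Pisier \cite{jp}, with a crude form of the local-global convergence of \cite{hls}.

Section~\ref{sec2} reduces the problem to maps with finite range. Section~\ref{sec3} contains
the construction, which uses a free group acting on the torus $\IT^3$. The main theorems are
proved in section~\ref{sec4}, which ends with some questions.

\section{Maps with finite range}\label{sec2}

We say that $X$ has \emph{property} (F) if there is a modulus $\omega$ such that, for every
finite set $F\subset B_X$ and every $\epsilon>0$, some map $\psi\colon B_X\to X$ with
{\sl finite} range satisfies
\[
\|\psi(u)-\psi(v)\|\le\omega(\|u-v\|)+\epsilon\quad(u,v\in B_X),
\qquad \|\psi(u)-u\|\le\epsilon\quad(u\in F).
\]
This is the property that we shall disprove. It is clearly preserved by isomorphisms and
inherited by complemented subspaces. A map $f$ is \emph{coarse Lipschitz} if
$\|f(u)-f(v)\|\le C\|u-v\|+C$ for some constant $C$.

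\begin{lem}\label{lem:F}
Let $X$ and $Z$ be Banach spaces, and assume that $Z$ has BAP.
\begin{enumerate}
\item[(a)] If $X$ is approximable, then $X$ has {\rm(F)}.
\item[(b)] If $i\colon B_X\to Z$ and $r\colon Z\to X$ are uniformly continuous on bounded
sets and $r\circ i=\id_{B_X}$, then $X$ is approximable.
\item[(c)] If $i\colon X\to Z$ and $r\colon Z\to X$ are coarse Lipschitz and
$r\circ i-\id_X$ is bounded, then $X$ has {\rm(F)}.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), compose $\psi$ with a nearest point map onto a fine finite net of its range.
Let now $\lambda$ be a BAP constant of $Z$. In (b) the set $i(B_X)$ is bounded, since $B_X$
is bounded and convex. The maps $r\circ S\circ i$, where $S$ has finite rank and
$\|S\|\le\lambda$, therefore have a common modulus and relatively compact ranges, and they
approximate the identity on finite sets.

For (c), let $C$ be a constant for the three assumptions, and let $R>0$. Choose $S$ of finite
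rank with $\|S\|\le\lambda$ and $\|Si(Ru)-i(Ru)\|\le1$ for $u\in F$. On the totally bounded
set $Si(RB_X)$ there is a map $P$ with finite range which moves points by at most $1$. Put
$\psi(u)=R^{-1}r(P(Si(Ru)))$. Then
\[
\|\psi(u)-\psi(v)\|\le\lambda C^2\|u-v\|+(\lambda C^2+3C)/R,
\]
and $\|\psi(u)-u\|\le4C/R$ on $F$. It remains to take $R$ large.
\end{proof}

Property (F) will be used only through the next lemma.

\begin{lem}\label{lem:round}
If $X$ has {\rm(F)}, there are integers $d\geq3$ and $K\geq1$ with the following property.
Let $(A_y)_{y\in V}$ and $(Z_y)_{y\in V}$ be families of vectors of norm at most $2\sqrt d$
in $X$, such that $\{A_y~;~y\in V\}$ is totally bounded and $\|Z_y-A_y\|\le4$ for all $y$.
Then there is a family $(W_y)_{y\in V}$ in $X$, taking finitely many values, such that
\[
\|W_y-A_y\|\le\frac{\sqrt d}6-1\qquad(y\in V),
\]
and $\|W_y-W_{y'}\|\le1/4$ whenever $\|Z_y-Z_{y'}\|\le2d/K$.
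\end{lem}
\begin{proof}
Write $L=2\sqrt d$. Since $\omega(5/L)\to0$ as $d\to\infty$, we can choose first $d$ and
then $K$ so that
\[
L\,\omega(5/L)+3\le\sqrt d/6,\qquad L\,\omega\big(2d/(KL)\big)\le1/8.
\]
Given the families, let $F$ be a finite $1$-dense subset of $\{A_y~;~y\in V\}$. Apply (F) to
$F/L$ with $\epsilon=1/(8L)$, and put $W_y=L\psi(Z_y/L)$. The second assertion is clear.
If $A\in F$ and $\|A-A_y\|\le1$, then $\|Z_y-A\|\le5$, and thus
\[
\|W_y-A_y\|\le\|W_y-L\psi(A/L)\|+\|L\psi(A/L)-A\|+1\le L\,\omega(5/L)+5/4.\qedhere
\]
\end{proof}

\section{Two ways of orienting an orbit}\label{sec3}

In this section the integers $d\geq3$ and $K\geq1$ are fixed, and $j$ runs from $1$ to $d$.
The orbits of a free group acting on $\IT^3$ are graphs, with an edge between $x$ and $s_jx$
for each generator $s_j$. We describe an orientation by giving this edge the value $1$ if it
points away from $x$ and the value $0$ if it points away from $s_jx$, and we allow
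intermediate values. The edges lying near the orbit of a point $y$ will be oriented in two
ways. The first, $a^y$, depends continuously on $y$ but jumps when $y$ is replaced by $s_jy$.
The second, $z^y$, hardly changes when $y$ is replaced by $s_jy$, but it is singular along
the orbit of $y$. In both, few edges leave each vertex, and this will keep the corresponding
operators at bounded distance from each other.

\begin{lem}\label{lem:group}
There are matrices $s_1,\dots,s_d\in\SL_3(\IZ)$ which preserve the third coordinate, whose
restrictions to $\IR^2\times\{0\}$ freely generate a free subgroup of $\SL_2(\IZ)$, and such
that the functions
\[
o_j(w)=\frac{\|w\|_2}{\|w\|_2+\|s_jw\|_2}\qquad(w\in\IR^3\setminus\{0\})
\]
satisfy $\sum_jo_j(w)\le3$ and $\sum_j\big(1-o_j(s_j^{-1}w)\big)\le3$.
\end{lem}
\begin{proof}
Let $\theta_j(w)=w_1+jw_2+j^2w_3$ and $u_j=(-j,1,0)$. For a large integer $q$, put
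$s_jw=w+q\theta_j(w)u_j$. As $\theta_j(u_j)=0$, we have $s_j\in\SL_3(\IZ)$ and
$s_j^kw=w+kq\theta_j(w)u_j$ for all $k\in\IZ$.

In the projective line of $\IR^2\times\{0\}$, choose pairwise disjoint closed neighbourhoods
$U_j$ of the points $\IR u_j$. If $i\ne j$, then $|\theta_j(w)|/\|w\|_2$ is bounded away from
$0$ on $U_i$. Hence for $q$ large we have $s_j^kU_i\subset U_j$ for all $k\ne0$, and the
ping-pong lemma gives freeness.

Any three of the forms $\theta_j$ are linearly independent. So there is $\kappa>0$,
independent of $q$, such that each $w\ne0$ satisfies $|\theta_j(w)|\geq\kappa\|w\|_2$ for all
but at most two indices $j$. When this inequality holds, we have
$\|w\|_2+\|s_j^{\pm1}w\|_2\geq q\kappa\|w\|_2$. Since
$1-o_j(s_j^{-1}w)=\|w\|_2/(\|w\|_2+\|s_j^{-1}w\|_2)$, both sums are at most $2+d/(q\kappa)$,
which is less than $3$ for $q$ large.
\end{proof}

Let $\Gamma$ be the free group generated by the $s_j$, with word length $|g|$. It acts by
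automorphisms on $\IT^3=\IR^3/\IZ^3$, which carries the quotient Euclidean distance. The sets
\[
T_n=\{(k/n,\,l/n,\,1/n)~;~0\le k,l<n\}\quad(n\geq2),\qquad T_\infty=\IT^2\times\{0\}
\]
are pairwise disjoint and $\Gamma$-invariant. For $\rho>0$ consider the open set
\[
Y=\{y\in\IT^3~;~\dist(gy,hy)>\rho\ \mbox{ whenever $g\ne h$ and $|g|,|h|\le K$}\}.
\]
The fixed points in $T_\infty$ of a non-trivial element of $\Gamma$ form a proper closed
subgroup, which is Haar null. We can thus fix $\rho$ so small that $Y\cap T_\infty$ has Haar
measure greater than $3/4$ in $T_\infty$, and that $\rho\|s_j\|<1$ for all $j$. We put
$V_n=Y\cap T_n$ for $2\le n<\infty$.

Both theorems will be proved by contradicting the following count.

\begin{lem}\label{lem:count}
If $n$ is large enough, there are no scalars $\alpha_j(y)$, $\beta_j(y)$, indexed by
$1\le j\le d$ and $y\in V_n$, such that
\[
\sum_j|\alpha_j(y)|^2\le\frac d{36},\qquad\sum_j|\beta_j(y)-1|^2\le\frac d{36}
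\qquad(y\in V_n),
\]
and $|\alpha_j(y)-\beta_j(s_jy)|\le1/2$ whenever $y$ and $s_jy$ belong to $V_n$.
\end{lem}
\begin{proof}
The uniform probability on $T_n$ converges weakly to the Haar measure of $T_\infty$. Since
$Y$ is open, $V_n$ has at least $3n^2/4$ points for $n$ large. As $s_j$ permutes $T_n$, there
are then at least $dn^2/2$ pairs $(y,j)$ with $y,s_jy\in V_n$. Each of them satisfies
$|\alpha_j(y)|+|\beta_j(s_jy)-1|\geq1/2$, and hence
$|\alpha_j(y)|^2+|\beta_j(s_jy)-1|^2\geq1/8$. Summing over these pairs gives
$dn^2/16\le dn^2/18$, which is absurd.
\end{proof}

We now define the two orientations. Let $D\subset\IT^3$ be the open ball with centre $0$ and
radius $\rho/2$, and denote by $\tilde w$ the shortest lift of $w\in D$ to $\IR^3$. If $w$
and $s_jw$ are in $D$, then the shortest lift of $s_jw$ is $s_j\tilde w$, because
$\|s_j\tilde w\|_2<1/2$. Fix a continuous function $\chi\colon\IT^3\to[0,1]$ with $\chi(0)=1$
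and with support in $D$. We put
\[
\chi_j(w)=\chi(w)\chi(s_jw),\qquad\gamma_j(w)=\chi_j(w)\,o_j(\tilde w),
\]
where $\gamma_j$ is taken to be $0$ outside $D$. The function $\gamma_j$ is defined and
continuous on $\IT^3\setminus\{0\}$. On this set $0\le\gamma_j\le\chi_j$, and
Lemma~\ref{lem:group} gives
\begin{equation}\label{eq:gamma}
\sum_j\gamma_j(w)\le3\chi(w),\qquad\sum_j(\chi_j-\gamma_j)(s_j^{-1}w)\le3\chi(w).
\end{equation}
The Cayley tree of $\Gamma$ is oriented towards its root by setting $b_j(g)=1$ if
$|s_jg|<|g|$, and $b_j(g)=0$ otherwise. A reduced word has at most one first letter, so
\begin{equation}\label{eq:b}
\sum_jb_j(g)\le1,\qquad\sum_j\big(1-b_j(s_j^{-1}g)\big)\le1.
\end{equation}
Finally we need the cut-off
\[
\varphi_j(g)=\max\Big\{0,\ 1-\frac{\min\{|g|,|s_jg|\}}K\Big\},
\]
which vanishes unless both $|g|\le K$ and $|s_jg|\le K$. For $x,y\in\IT^3$, let
\begin{align*}
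a^y_j(x)&=\sum_{g\in\Gamma}\varphi_j(g)\,b_j(g)\,\chi_j(x-gy),\\
z^y_j(x)&=\sum_{g\in\Gamma}\varphi_j(g)\,\gamma_j(x-gy)\qquad(x\notin\Gamma y).
\end{align*}
These sums are finite. The function $(x,y)\mapsto a^y_j(x)$ is continuous on
$\IT^3\times\IT^3$, and $z^y_j$ is continuous on the complement of $\Gamma y$.

If $T\subset\IT^3$ is $\Gamma$-invariant and $f=(f_j)_j$ is a $d$-tuple of bounded functions
on $T$, we write
\[
\Out(f)=\sup_{x\in T}\sum_j|f_j(x)|,\qquad\In(f)=\sup_{x\in T}\sum_j|f_j(s_j^{-1}x)|,
\]
and $[f]_T=(\Out(f)\In(f))^{1/2}$. Note that $[f]_T\le d\max_j\|f_j\|_\infty$.

\begin{lem}\label{lem:est}
Let $y\in Y$, and let $T$ be a $\Gamma$-invariant set with $y\notin T$. Then
\begin{enumerate}
\item[(a)] $a^y_j(y)=0$ and $a^y_j(s_j^{-1}y)=1$ for all $j$;
\item[(b)] $[a^y]_T\le\sqrt d$, $[z^y]_T\le\sqrt{3d}$ and $[z^y-a^y]_T\le4$;
\item[(c)] $[z^y-z^{s_iy}]_T\le2d/K$ for every $i$ such that $s_iy\in Y$.
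\end{enumerate}
\end{lem}
\begin{proof}
Since $y\in Y$, for each $x$ there is at most one $g$ such that $|g|\le K$ and
$\chi(x-gy)\ne0$. For $x=y$ it is $g=1$, and $b_j(1)=0$. For $x=s_j^{-1}y$ it is
$g=s_j^{-1}$, and then $\varphi_j(g)=b_j(g)=\chi_j(0)=1$. This proves (a).

Put $t_j(x)=\sum_g\varphi_j(g)\chi_j(x-gy)$. Then $0\le a_j^y\le t_j\le1$ and
$0\le z_j^y\le t_j$, so that $\In(a^y)\le d$ and $\In(z^y)\le d$. The first inequalities in
\eqref{eq:b} and \eqref{eq:gamma} give $\Out(a^y)\le1$ and $\Out(z^y)\le3$. The substitution
$h=s_jg$ yields
\begin{align*}
(t_j-a^y_j)(s_j^{-1}x)&=\sum_{|h|\le K}\varphi_j(s_j^{-1}h)\big(1-b_j(s_j^{-1}h)\big)
\chi_j\big(s_j^{-1}(x-hy)\big),\\
(t_j-z^y_j)(s_j^{-1}x)&=\sum_{|h|\le K}\varphi_j(s_j^{-1}h)\,
(\chi_j-\gamma_j)\big(s_j^{-1}(x-hy)\big).
\end{align*}
We have $\chi_j(s_j^{-1}w)\le\chi(w)$ and $\sum_{|h|\le K}\chi(x-hy)\le1$. Thus the second
inequalities in \eqref{eq:b} and \eqref{eq:gamma} give $\In(t-a^y)\le1$ and
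$\In(t-z^y)\le3$. Therefore $\Out(z^y-a^y)\le4$ and $\In(z^y-a^y)\le4$, and (b) follows.

For (c), we write
\[
z^{s_iy}_j(x)=\sum_g\varphi_j(gs_i^{-1})\,\gamma_j(x-gy).
\]
This sum has at most one non-zero term since $s_iy\in Y$, and so does the sum which defines
$z^y_j(x)$. Right multiplication by $s_i^{-1}$ changes word lengths by $1$, so
$|\varphi_j(gs_i^{-1})-\varphi_j(g)|\le1/K$ for all $g$. Hence
$|z^y_j(x)-z_j^{s_iy}(x)|\le2/K$ on $T$.
\end{proof}

\section{Some operator algebras failing approximability}\label{sec4}

We begin with the separable examples, for which the argument is shortest.

\begin{thm}\label{thm:group}
Let $G$ be a discrete group containing $\IZ^2\rtimes\SL_2(\IZ)$, for instance $\SL_n(\IZ)$
with $n\geq3$. Then $C^*_r(G)$ and $C^*(G)$ fail {\rm(F)}. In particular they are not
approximable.
\end{thm}
\begin{proof}
Let $X$ be either algebra, and assume that it has (F). We carry out the construction of
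section~\ref{sec3} with the integers $d$ and $K$ provided by Lemma~\ref{lem:round}.

The Fourier transform identifies the closed span of $\IZ^2$ in $X$ with
$C(\IT^2)=C(T_\infty)$. Let $E\colon X\to C(T_\infty)$ be the conditional expectation which
annihilates $G\setminus\IZ^2$. Let $v_j\in X$ be the unitary given by the inverse transpose
of the restriction of $s_j$ to $\IR^2\times\{0\}$. Then $v_jfv_j^*=f\circ s_j^{-1}$ for
$f\in C(T_\infty)$, and $E(v_i^*v_j)=E(v_iv_j^*)=0$ for $i\ne j$.

For a $d$-tuple $f$ in $C(T_\infty)$, put $\pi(f)=\sum_jv_jf_j$. Write $f_j=f_j'f_j''$ with
continuous factors of modulus $|f_j|^{1/2}$. Then $\pi(f)$ is the product of the row
$(v_jf_j')_j$ by the column $(f_j'')_j$, whence
\begin{equation}\label{eq:upper}
\|\pi(f)\|\le\Big\|\sum_jv_j|f_j|v_j^*\Big\|^{1/2}\Big\|\sum_j|f_j|\Big\|^{1/2}
=[f]_{T_\infty}.
\end{equation}
For $u\in X$, put $E_j(u)=E(v_j^*u)$. Then $E_j(\pi(f))=f_j$ and
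$E(uv_j^*)=E_j(u)\circ s_j^{-1}$. If $u_0=u-\sum_jv_jE_j(u)$, expanding the positive
functions $E(u_0^*u_0)$ and $E(u_0u_0^*)$ gives the Bessel inequalities
\begin{equation}\label{eq:bessel}
\sum_j|E_j(u)(x)|^2\le\|u\|^2,\qquad\sum_j|E_j(u)(s_j^{-1}x)|^2\le\|u\|^2
\qquad(x\in T_\infty).
\end{equation}

Let $V=\bigcup_nV_n$. If $y\in V$, the orbit of $y$ does not meet $T_\infty$, so we may
restrict $a^y$ and $z^y$ to $T_\infty$ and put $A_y=\pi(a^y)$ and $Z_y=\pi(z^y)$. The set
$\{A_y~;~y\in V\}$ is totally bounded, because $y\mapsto\pi(a^y)$ is continuous on $\IT^3$.
By \eqref{eq:upper} and Lemma~\ref{lem:est}, we can apply Lemma~\ref{lem:round}. We obtain a
family $(W_y)_{y\in V}$ with finitely many values, such that $\|W_y-A_y\|\le\sqrt d/6-1$,
and $\|W_y-W_{s_jy}\|\le1/4$ whenever $y,s_jy\in V$.

For $y\in V_n$, let $\bar y=(y_1,y_2,0)\in T_\infty$, so that $\dist(y,\bar y)=1/n$. Put
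\[
\alpha_j(y)=E_j(W_y)(\bar y),\qquad\beta_j(y)=E_j(W_y)(s_j^{-1}\bar y).
\]
By \eqref{eq:bessel} applied to $W_y-A_y$, the vectors $(\alpha_j(y)-a^y_j(\bar y))_j$ and
$(\beta_j(y)-a^y_j(s_j^{-1}\bar y))_j$ have Euclidean norm at most $\sqrt d/6-1$.
Lemma~\ref{lem:est}(a) and uniform continuity show that $a^y_j(\bar y)\to0$ and
$a^y_j(s_j^{-1}\bar y)\to1$ as $n\to\infty$, uniformly in $y\in V_n$. Thus the first two
inequalities of Lemma~\ref{lem:count} hold for $n$ large. If $y$ and $y'=s_jy$ are in $V_n$,
then
\[
|\alpha_j(y)-\beta_j(y')|\le\frac14+
\big|E_j(W_{y'})(\bar y)-E_j(W_{y'})(s_j^{-1}\overline{y'})\big|.
\]
The points $\bar y$ and $s_j^{-1}\overline{y'}$ are both at distance $O(1/n)$ from $y$. Only
finitely many continuous functions $E_j(W_{y'})$ occur, for all $n$ together. So the last
term is at most $1/4$ for $n$ large, and this contradicts Lemma~\ref{lem:count}.
\end{proof}

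In $B(H)$ the matrix coefficients have no continuity, and we use the pigeonhole principle
instead. Recall that an operator on $\ell_2$ is \emph{regular} if the absolute values of its
entries form a bounded matrix. The norm of that matrix makes the space $B_r(\ell_2)$ of
regular operators a Banach lattice. The scalars may be real or complex in the next statement.

\begin{thm}\label{thm:BH}
The spaces $B(\ell_2)$, $(\prod_nM_n)_\infty$ and $B_r(\ell_2)$ fail {\rm(F)}. In particular
they are not approximable.
\end{thm}
\begin{proof}
Let $H$ be the Hilbert space with orthonormal basis $(e_x)$ indexed by
$\bigcup_{n<\infty}T_n$. This set does not depend on $d$ or $K$. The block diagonal algebra
$(\prod_nB(\ell_2(T_n)))_\infty$ is complemented in $B(H)$ and in $(\prod_nM_n)_\infty$. It
is therefore enough to reach a contradiction when $X$ is this algebra or $B_r(H)$, and $X$
has (F). Again we take $d$ and $K$ from Lemma~\ref{lem:round}.

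Choose a map $\tau$ from $\IT^3$ to a finite set such that $\tau(y)=\tau(y')$ implies
$|a^y_j(x)-a^{y'}_j(x)|\le1/d$ for all $j$ and all $x\in\IT^3$. We define the \emph{pattern}
of a colouring $c\colon V_n\to\{1,\dots,k\}$ to be the pair of sets
\[
\{(\tau(y),c(y))~;~y\in V_n\},\qquad\{(c(y),c(s_jy))~;~1\le j\le d,\ \ y,s_jy\in V_n\}.
\]
Let $\Pi_k(n)$ be the set of patterns of all such colourings of $V_n$. For fixed $k$ there
are only finitely many possibilities for $\Pi_k(n)$. A diagonal argument gives an infinite
set of integers along which $\Pi_k(n)$ is eventually constant for every $k$. We split it into
two disjoint infinite sets $I$ and $J$, and we put
\[
T=\bigcup_{n\in I}T_n,\qquad V=\bigcup_{m\in J}V_m.
\]

For a $d$-tuple $f$ of bounded functions on $T$, define a block diagonal operator by
\[
\pi(f)e_x=\sum_jf_j(x)\,e_{s_jx}\quad(x\in T),\qquad\pi(f)e_x=0\quad(x\notin T).
\]
Its columns and rows have $\ell_1$-norm at most $\Out(f)$ and $\In(f)$ respectively. By
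Schur's test, $\|\pi(f)\|_X\le[f]_T$. Put $A_y=\pi(a^y)$ for all $y\in\IT^3$. This depends
continuously on $y$, and $\|A_y-A_{y'}\|_X\le1$ when $\tau(y)=\tau(y')$. Since $V$ does not
meet $T$, we can also put $Z_y=\pi(z^y)$ for $y\in V$. Lemmas~\ref{lem:est}
and~\ref{lem:round} provide $U_1,\dots,U_k\in X$ and $c\colon V\to\{1,\dots,k\}$ such that
$\|U_{c(y)}-A_y\|_X\le\sqrt d/6-1$ for $y\in V$, and $\|U_{c(y)}-U_{c(s_jy)}\|_X\le1/4$
whenever $y,s_jy\in V$.

Now pick $m\in J$ and $n\in I$ so large that $\Pi_k(m)=\Pi_k(n)$ and that
Lemma~\ref{lem:count} applies to $n$. Some colouring $c'$ of $V_n$ has the same pattern as
the restriction of $c$ to $V_m$. Put $W_x=U_{c'(x)}$ for $x\in V_n$. The two components of
the pattern give, respectively,
\begin{equation}\label{eq:W}
\|W_x-A_x\|_X\le\frac{\sqrt d}6\quad(x\in V_n),\qquad
\|W_x-W_{s_jx}\|_X\le\frac14\quad(x,s_jx\in V_n).
\end{equation}
The same bounds hold for the operator norm. For $x\in V_n$, let
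\[
\alpha_j(x)=\langle W_xe_x,e_{s_jx}\rangle,\qquad
\beta_j(x)=\langle W_xe_{s_j^{-1}x},e_x\rangle.
\]
Since $x\in Y$, the points $s_jx$ are distinct, and so are the points $s_j^{-1}x$. Thus the
$\alpha_j(x)$ occupy $d$ different positions in one column of $W_x$, and the $\beta_j(x)$
occupy $d$ different positions in one row. As $x\in T$, the corresponding entries of $A_x$
are $a_j^x(x)=0$ and $a_j^x(s_j^{-1}x)=1$. The operator norm dominates the $\ell_2$-norm of
each row and each column, so \eqref{eq:W} gives the first two inequalities of
Lemma~\ref{lem:count}. Finally, if $x,s_jx\in V_n$, then
\[
|\alpha_j(x)-\beta_j(s_jx)|=|\langle(W_x-W_{s_jx})e_x,e_{s_jx}\rangle|\le1/4.
\]
This contradicts Lemma~\ref{lem:count}.
\end{proof}

A von Neumann algebra is subhomogeneous when it is a finite direct sum of matrix algebras
over commutative von Neumann algebras.

\begin{cor}\label{cor:vn}
A C$^*$-algebra which contains $(\prod_nM_n)_\infty$ as a C$^*$-subalgebra fails {\rm(F)}.
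A von Neumann algebra is approximable if and only if it is subhomogeneous.
\end{cor}
\begin{proof}
The algebra $(\prod_nM_n)_\infty$ is injective, hence complemented in every C$^*$-algebra
containing it. A von Neumann algebra which is not subhomogeneous contains a copy of it, by
the type decomposition (see \cite{wassermann}). A subhomogeneous one is isomorphic as a
Banach space to an $L_\infty$-space, and so it has BAP.
\end{proof}

\begin{exa}\label{exa:more}
The Calkin algebra fails (F), since $u\mapsto u\otimes1$ embeds $B(\ell_2)$ into the Calkin
algebra of $\ell_2\otimes\ell_2$. The spaces $B(\ell_p)$ and $B(L_p)$ fail (F) for
$1<p<\infty$. Indeed $\ell_p$ is complemented in $L_p$ and isomorphic to
$(\sum_n\ell_2^n)_p$ (\cite{pel}), and the block diagonal operators on the latter space form
a complemented copy of $(\prod_nM_n)_\infty$.
\end{exa}

We now return to free spaces. A \emph{net} in $X$ is a uniformly discrete subset which is at
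bounded distance from every point of $X$. The free space over a net always has AP
(\cite{kalton1}, Proposition~4.4).

\begin{cor}\label{cor:free}
Let $X$ be a Banach space failing {\rm(F)}, such as $B(\ell_2)$ or $C^*_r(\SL_3(\IZ))$.
\begin{enumerate}
\item[(a)] If $M$ is a net in $X$, or if $M$ is $B_X$ with the distance $\|u-v\|^\alpha$ for
some $0<\alpha<1$, then $\fF(M)$ fails BAP.
\item[(b)] If $Z$ has BAP, then $X$ is neither uniformly homeomorphic nor coarsely equivalent
to $Z$, and $B_X$ is not uniformly homeomorphic to a uniform retract of $B_Z$.
\end{enumerate}
\end{cor}
\begin{proof}
In (a) we may assume that the base point is $0$. Let $r\colon\fF(M)\to X$ be the operator
which extends the inclusion. If $M$ is a net, let $p\colon X\to M$ be at bounded distance
from the identity, and apply Lemma~\ref{lem:F}(c) with $i=\delta\circ p$. In the other case,
apply Lemma~\ref{lem:F}(b) with $i=\delta$.

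Uniformly continuous maps and coarse maps defined on a Banach space are coarse Lipschitz, as
one sees by subdividing segments. So the first two assertions of (b) follow from
Lemma~\ref{lem:F}(c). The third follows from Lemma~\ref{lem:F}(b), since $B_Z$ is a Lipschitz
retract of $Z$.
\end{proof}

In particular, any net in $C^*_r(\SL_3(\IZ))$ is a countable uniformly discrete space whose
free space fails BAP, which gives another proof of the main theorem of \cite{oai}.

\begin{exa}
The space $B(\ell_2)$ is the bidual of a space with a basis and with separable dual. Thus
Kalton's theorem on $X$ and $X^*$ does not extend to $X^{**}$. Moreover the dual of every
C$^*$-algebra is approximable, by Lemma~\ref{lem:F}(b), because the non-commutative Mazur map
is a uniform homeomorphism from its unit ball onto that of a Hilbert space (\cite{ricard}).
Hence approximability, unlike AP and BAP, does not pass from $X^*$ to $X$.
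\end{exa}

Our method leaves the following cases open.

\begin{que}
Is the full C$^*$-algebra of the free group on two generators approximable? The proof of
Theorem~\ref{thm:group} needs finite orbits which approach $T_\infty$ without lying in it.
They correspond to approximate solutions of the relations of the group, and a free group has
no relations.
\end{que}

\begin{que}
Is the Hardy space $H^\infty$ of the disc approximable? For its failure of AP, see \cite{ls}.
\end{que}

\begin{que}
Is every separable subspace of $B(\ell_2)$ contained in a separable uniform retract of
$B(\ell_2)$? The proof of Theorem~\ref{thm:BH} uses finitely many colours in an essential
way, and it does not apply to maps with separable range.
\end{que}

\end{document}
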